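\documentclass[oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.5in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\bfB}{\mathbf{B}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\RBM}{\operatorname{RBM}}
\newcommand{\spn}{\operatorname{span}}

\title{\sc Hierarchical Models as Marginals:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Mont\'ufar and Rauh on the number of
hidden variables with which a restricted Boltzmann machine approximates all
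distributions of a binary hierarchical model. The proof rests on one limit, by
which a hidden variable enlarges a linear space of attainable energy functions.
It needs no M\"obius inversion and no estimates of coefficients, and it removes
an ordering hypothesis from the theorem. Together with a Hamming code, the same
limit proves the universal approximation bound $[2(\log(v)+1)/(v+1)]2^v-1$ for
$v$ visible variables directly, with $4$ in place of $2(\log(v)+1)$. With better
covering codes it shows that the smallest universal approximator has
$(1+o(1))2^v/v$ hidden variables.
\end{abstract}

\section{Introduction}

Let $V$ be a set of $v$ binary random variables. A hierarchical model prescribes
which subsets of $V$ may interact, that is, which monomials may occur in the
logarithm of the joint distribution. A restricted Boltzmann machine allows only
interactions between one visible and one hidden variable, but larger interactions
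appear when the hidden variables are summed out. The question is how many hidden
variables it takes to obtain a given hierarchical model in this way.

Younes~\cite{Younes} used one hidden variable for each interaction. For arbitrary
distributions, Le Roux and Bengio~\cite{LRB} used about one for each state, and
Mont\'ufar and Ay~\cite{MA} lowered this to $2^{v-1}-1$ in total. Mont\'ufar and
Rauh~\cite{MR} showed that one hidden variable suffices for a whole group of
interactions, either a star tuple or an edge pair. They expand the contribution
of a hidden variable by M\"obius inversion, estimate its coefficients for large
weights, and fit the coefficients of the target from the top degree downwards.
The edge pairs require a case analysis, carried out in an appendix. The
review~\cite{Review} lists the resulting universal approximation bound as the
sharpest available and points out the logarithmic gap to the lower bound. We know
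of no other proof of their theorem.

In this article we keep track of linear spaces of attainable functions, instead
of the coefficients of one target. A one-line limit shows how a hidden variable
enlarges such a space. Star tuples and edge pairs are two instances of this step,
given by a conjunction and by a majority of three. Lower order terms are absorbed
by linearity, so there are no errors to propagate and no order of elimination to
arrange. The same limit also gives a second proof of universal approximation,
which uses no polynomials at all and closes the logarithmic gap.

\medskip
Section~\ref{sec:prelim} fixes notation and states the results of~\cite{MR}.
Section~\ref{sec:softplus} treats one hidden variable, and Section~\ref{sec:rbm}
completes the proof. These sections rely on no outside results.
Section~\ref{sec:codes}, which is not needed for the main theorem, gives the
second proof of universal approximation. Section~\ref{sec:conclusions} concludes.

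\section{Preliminaries}
\label{sec:prelim}

Throughout, $V=\{1,\ldots,v\}$ with $v\geq2$, $\XX=\{0,1\}^V$, and $\log$ is the
natural logarithm.

\subsection{Hierarchical Models}

A function $g\in\RR^\XX$ is an \emph{energy function} of the distribution
$p_g=e^g/\sum_{x}e^{g(x)}$. The monomials $x^\Lambda=\prod_{i\in\Lambda}x_i$,
$\Lambda\subseteq V$, form a basis of $\RR^\XX$. Let $S\subseteq2^V$ be a
simplicial complex, that is, a family closed under taking subsets. Its
hierarchical model is
\[
\Ecal_S=\{p_g\colon g\in\Vcal_S\},\qquad
\Vcal_S=\spn\{x^\Lambda\colon\Lambda\in S\}.
\]
The complex $S_k=\{\Lambda\subseteq V\colon|\Lambda|\leq k\}$ gives the
\emph{$k$-interaction model}. We write $\Acal=\Vcal_{S_1}$ for the space of affine
functions, and $\Lcal_\Lambda=\spn\{x^A\colon A\subsetneq\Lambda\}$ for the space
of terms below $x^\Lambda$.

\subsection{Models with Hidden Variables}

The restricted Boltzmann machine $\RBM_{v,h}$ consists of the marginals on $\XX$
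of the distributions proportional to $\exp(\ell_0(x)+\sum_{j=1}^hy_j\ell_j(x))$,
where $y\in\{0,1\}^h$ and $\ell_0,\ldots,\ell_h\in\Acal$. Summing over $y$ shows
that these marginals are the distributions $p_F$ with
\begin{equation}
F=\ell_0+\sum_{j=1}^hf(\ell_j),\qquad f(u)=\log(1+e^u).
\label{eq:free}
\end{equation}
The terms $f(\ell_j)$ are called \emph{soft-plus units}. Let $\Fcal_h$ be the
closure in $\RR^\XX$ of the set of functions~\eqref{eq:free}. Then
$\Fcal_0=\Acal$, $\Fcal_h+\Acal=\Fcal_h$, and
$\Fcal_h+f(\ell)\subseteq\Fcal_{h+1}$ for all $\ell\in\Acal$. Taking $\ell=0$ gives
$\Fcal_h\subseteq\Fcal_{h+1}$. Since $g\mapsto p_g$ is continuous,
\begin{equation}
\Vcal_S\subseteq\Fcal_h\quad\text{implies}\quad
\Ecal_S\subseteq\overline{\RBM_{v,h}}.
\label{eq:reduction}
\end{equation}
The inclusion on the right says that $\RBM_{v,h}$ approximates each member of
$\Ecal_S$ arbitrarily well. If $\overline{\RBM_{v,h}}$ contains all distributions
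on $\XX$, the machine is a \emph{universal approximator}.

\subsection{Problem and Previous Results}

A \emph{star tuple} with root $B\subseteq V$ is a family
$\{B\cup\{i\}\colon i\in I\}$ with $I\subseteq V\setminus B$. An \emph{edge pair}
is a family $\{B,B\cup\{i\}\}$ with $i\notin B$, and we call it \emph{large} if
$|B|\geq3$. Let $D(v,j)$ be the least number of star tuples whose union contains
all $j$-subsets of $V$, and put $U(v,k)=\sum_{j=2}^kD(v,j)$. The main result of
Mont\'ufar and Rauh has a general and a numerical form.
\begin{itemize}
\item If $h$ star tuples and large edge pairs cover
$\{\Lambda\in S\colon|\Lambda|\geq2\}$ in reverse inclusion order, then
$\Ecal_S\subseteq\overline{\RBM_{v,h}}$ \cite[Theorem~8]{MR}.
\item If $h\geq U(v,k)$, then $\Ecal_{S_k}\subseteq\overline{\RBM_{v,h}}$.
Estimates of $U(v,k)$ turn this into explicit bounds, including the universal
approximation bound \cite[Theorem~11 and Corollary~12]{MR}.
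\end{itemize}
We prove the first statement, without the condition on the order, as
Theorem~\ref{thm:general}. The second is Theorem~\ref{thm:k} with
Corollary~\ref{cor:universal}.

\section{Soft-plus Units and Linear Spaces}
\label{sec:softplus}

For $s\in\Acal$ put $s_+=\max\{s,0\}$. We have $f(u)\to0$ as $u\to-\infty$ and
$f(u)-u\to0$ as $u\to\infty$. Hence, for all $\ell,s\in\Acal$,
\begin{equation}
\lim_{t\to\infty}\big(f(\ell+ts)-ts_+\big)=
\begin{cases}
\ell&\text{where }s>0,\\
f(\ell)&\text{where }s=0,\\
0&\text{where }s<0.
\end{cases}
\label{eq:limit}
\end{equation}
Call $s\in\Acal$ a \emph{gate} if it has no zero on $\XX$. Write $\theta_s$ for
the indicator function of $\{s>0\}$, and $\theta_s\Acal$ for the linear space
$\{\theta_s\ell\colon\ell\in\Acal\}$.

\begin{lemma}
\label{lem:extend}
Let $W\subseteq\Fcal_h$ be a linear space and let $s$ be a gate with $s_+\in W$.
Then $W+\theta_s\Acal\subseteq\Fcal_{h+1}$.
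\end{lemma}

\begin{proof}
For $g\in W$ and $\ell\in\Acal$, the function $(g-ts_+)+f(\ell+ts)$ lies in the
closed set $\Fcal_{h+1}$ for every $t$. By~\eqref{eq:limit} it tends to
$g+\theta_s\ell$.
\end{proof}

Each star tuple and each large edge pair has a gate that produces its monomials
from the terms below them.

\begin{lemma}
\label{lem:gates}
Let $\bfB$ be a star tuple or a large edge pair. There is a gate $s$ such that
\[
s_+\in\Lcal_\Lambda\quad\text{and}\quad
x^\Lambda\in\Lcal_\Lambda+\theta_s\Acal\qquad\text{for all }\Lambda\in\bfB.
\]
\end{lemma}

\begin{proof}
Both functions $s$ below take odd integer values, so they are gates.

For a star tuple with root $B$, take $s=1-2\sum_{m\in B}(1-x_m)$. Then
$s_+=\theta_s=x^B$ and $x^{B\cup\{i\}}=\theta_sx_i$.

For a large edge pair $\{B,B\cup\{i\}\}$, pick distinct $a,b,c\in B$, let
$R=B\setminus\{a,b,c\}$, and take
\[
s=2(x_a+x_b+x_c)-3-4\sum_{m\in R}(1-x_m).
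\]
Where $x^R=0$ we have $s<0$. Where $x^R=1$ we have $s=-3,-1,1,3$ for
$x_a+x_b+x_c=0,1,2,3$, respectively. Comparing values gives
\[
s_+=x^R(x_ax_b+x_ax_c+x_bx_c),\qquad 2x^B=s_+-\theta_s.
\]
This proves the claim for $\Lambda=B$. For $\Lambda=B\cup\{i\}$, multiply the
second identity by $x_i$ and note that $s_+$ and $s_+x_i$ lie in $\Lcal_\Lambda$.
\end{proof}

\begin{remark}
The first gate has the weights used in~\cite[Lemma~5]{MR}. The second replaces the
part of~\cite[Lemma~2 and Appendix~A]{MR} that enters the theorem. The affine
function $2\sum_mx_m-3$ also occurs in Ishikawa's reduction of quartic terms to
quadratic ones~\cite{Ishikawa}.
\end{remark}

\section{Conditionally Independent Hidden Variables}
\label{sec:rbm}

The general theorem follows by applying Lemma~\ref{lem:extend} for as long as
possible.

\begin{theorem}
\label{thm:general}
Let $S$ be a simplicial complex. Suppose that
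$\{\Lambda\in S\colon|\Lambda|\geq2\}\subseteq\bfB_1\cup\cdots\cup\bfB_h$, where
each $\bfB_j$ is a star tuple or a large edge pair. Then
$\Vcal_S\subseteq\Fcal_h$ and $\Ecal_S\subseteq\overline{\RBM_{v,h}}$.
\end{theorem}

\begin{proof}
Let $s_j$ be the gate of $\bfB_j$ from Lemma~\ref{lem:gates}. Choose a maximal set
$J\subseteq\{1,\ldots,h\}$ with the property, shared by the empty set, that
\[
W=\Acal+\sum_{j\in J}\theta_{s_j}\Acal\ \subseteq\ \Fcal_{|J|}.
\]
Suppose that $x^\Lambda\notin W$ for some $\Lambda\in S$, and take $\Lambda$
minimal. Then $\Lcal_\Lambda\subseteq W$. Also $|\Lambda|\geq2$, so
$\Lambda\in\bfB_j$ for some $j$. Lemma~\ref{lem:gates} gives
$x^\Lambda\in W+\theta_{s_j}\Acal$, whence $j\notin J$. It also gives
$(s_j)_+\in W$, so by Lemma~\ref{lem:extend} we can add $j$ to $J$, contrary to
maximality. Thus $\Vcal_S\subseteq W\subseteq\Fcal_h$, and~\eqref{eq:reduction}
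applies.
\end{proof}

For explicit numbers we need the two estimates of $D(v,j)$
from~\cite[Lemma~9]{MR}. The logarithmic one is quoted there from Erd\H{o}s and
Spencer~\cite{ES}. We include the standard arguments.

\begin{lemma}
\label{lem:cover}
For $2\leq j\leq v$,
\[
D(v,j)\leq\binom{v-1}{j-1}\qquad\text{and}\qquad
D(v,j)\leq\frac{\log(v-j+1)+1}{v+1}\binom{v+1}{j}.
\]
\end{lemma}

\begin{proof}
We need a family of $(j-1)$-sets, the roots, such that each $j$-set contains one
of them. The $(j-1)$-subsets of $V\setminus\{1\}$ give the first bound.

For the second, let $N=v-j+1$ and select each $(j-1)$-set independently with
probability $p=\min\{1,\log(N)/j\}$. A given $j$-set contains no selected set with
probability $(1-p)^j\leq1/N$. Add one root for each such $j$-set. The expected
number of roots is at most
\[
\frac{\log N}{j}\binom{v}{j-1}+\frac1N\binom vj
=\frac{\log(N)+1}{v+1}\binom{v+1}{j}.\qedhere
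\]
\end{proof}

\begin{theorem}
\label{thm:k}
Let $1\leq k\leq v$. If $h\geq U(v,k)$, then
$\Ecal_{S_k}\subseteq\overline{\RBM_{v,h}}$. In particular, this holds if
\[
h\geq\sum_{j=2}^k\binom{v-1}{j-1}\qquad\text{or}\qquad
h\geq\frac{\log(v-1)+1}{v+1}\sum_{j=2}^k\binom{v+1}{j}.
\]
\end{theorem}

\begin{proof}
By definition, $U(v,k)$ star tuples cover the sets of sizes $2,\ldots,k$.
Theorem~\ref{thm:general} gives
$\Vcal_{S_k}\subseteq\Fcal_{U(v,k)}\subseteq\Fcal_h$, and~\eqref{eq:reduction}
applies. For the explicit bounds, sum Lemma~\ref{lem:cover} over $j$.
\end{proof}

As $U(v,k)$ is the same number as in~\cite{MR}, the values tabulated there apply
unchanged.

\begin{corollary}
\label{cor:universal}
If $h\geq U(v,v)$, then $\RBM_{v,h}$ is a universal approximator. In particular,
this holds if $h\geq2^{v-1}-1$ or
$h\geq\frac{2(\log(v-1)+1)}{v+1}(2^v-v-2)+1$.
\end{corollary}

\begin{proof}
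The model $\Ecal_{S_v}$ consists of all strictly positive distributions, and these
are dense. The first explicit bound is that of Theorem~\ref{thm:k}. For the
second, use $D(v,v)=1$, Lemma~\ref{lem:cover} for $j<v$, and
$\sum_{j=2}^{v-1}\binom{v+1}{j}=2(2^v-v-2)$.
\end{proof}

\begin{example}
Let $v=4$ and start from $W=\Acal$. Lemma~\ref{lem:extend} with
$s_+=\theta_s=x_1,x_2,x_3$ adds all quadratic monomials. Next $x_1x_2$ and
$x_3x_4$ add the cubic ones, and $x_1x_2x_3$ adds the quartic one. This recovers
the fact from~\cite{MR} that six hidden variables suffice for four visible ones.
\end{example}

\section{Covering Codes}
\label{sec:codes}

For universal approximation one can bypass monomials and star tuples and write
down the machine directly from~\eqref{eq:limit}. A set $C\subseteq\{0,1\}^n$ is a
\emph{covering code} if every word outside $C$ has a neighbor in $C$, that is, a
word at Hamming distance one.

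Cueto, Morton and Sturmfels~\cite{CMS} attached one hidden variable to each
Hamming ball of a code in order to find the dimension of $\RBM_{v,h}$. Pieces of
Hamming balls were used for the approximation of conditional distributions
in~\cite{MAG}, and partitions of the cube by codes are classical in circuit
synthesis~\cite{Lupanov}. A soft-plus unit can fit any positive function on a
ball, except for a large excess at the center. We use a code that involves only
some of the coordinates. A few more units then raise all other points by the same
excess, which cancels on normalization.

\begin{theorem}
\label{thm:code}
Let $1\leq n\leq v$ and let $C\subseteq\{0,1\}^n$ be a covering code. If
$h\geq2^{v-n}|C|+2^n-|C|$, then $\RBM_{v,h}$ is a universal approximator.
\end{theorem}

\begin{proof}
We show that every $g\in\RR^\XX$ lies in $\Fcal_h$. After adding a constant, we
may assume $g>0$. The set $\widehat C=C\times\{0,1\}^{v-n}$ is a covering code in
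$\XX$. So we can partition $\XX$ into cells $\XX_c$, $c\in\widehat C$, where
$\XX_c$ consists of $c$ and its neighbors in some set $I_c\subseteq V$ of
directions. Each cell is affinely independent, and $f$ maps $\RR$ onto
$(0,\infty)$. Hence there is an $\ell_c\in\Acal$ with $\ell_c(c)=g(c)$ and
$f(\ell_c)=g$ on $\XX_c\setminus\{c\}$.

For $c\in\widehat C$ and $z\in\{0,1\}^n\setminus C$, define affine functions on
$\XX$ by
\[
s_c=1-\sum_{i\in I_c}|x_i-c_i|-2\sum_{i\notin I_c}|x_i-c_i|,\qquad
s'_z=1-2\sum_{i=1}^n|x_i-z_i|.
\]
The function $s_c$ is $1$ at $c$, zero on the rest of $\XX_c$, and negative
elsewhere. The function $s'_z$ is $1$ on $\{z\}\times\{0,1\}^{v-n}$ and negative
elsewhere. The positive parts of all these functions therefore add up to the
constant $1$, and~\eqref{eq:limit} gives
\[
g=\lim_{t\to\infty}\Big(-t+\sum_{c\in\widehat C}f(\ell_c+ts_c)
+\sum_{z\notin C}f(ts'_z)\Big)\in\Fcal_h.\qedhere
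\]
\end{proof}

Let $h_{\min}(v)$ be the least $h$ for which $\RBM_{v,h}$ is a universal
approximator.

\begin{corollary}
\label{cor:four}
We have $h_{\min}(v)<\frac{4}{v+1}2^v-1$.
\end{corollary}

\begin{proof}
Take the largest $r\geq1$ with $2^r-1+r\leq v$. Put $n=2^r-1$ and $u=v-n-r$, so
that $0\leq u\leq2^r$. Let $C$ be the Hamming code, the kernel of the $r\times n$
matrix over $\mathbb{F}_2$ whose columns are all the non-zero vectors. It has
$2^{n-r}$ words. It is a covering code, since the image of any word outside $C$ is
a column of the matrix. Theorem~\ref{thm:code} gives
$h_{\min}(v)+1\leq2^{v-r}+2^n$, that is,
\[
\frac{v+1}{2^v}\big(h_{\min}(v)+1\big)
\leq\Big(1+\frac{r}{2^r}+\frac{u}{2^r}\Big)\big(1+2^{-u}\big).
\]
The right side is at most $\frac32\cdot2$ if $u=0$, and at most
$\frac52\cdot\frac32$ if $u\geq1$.
\end{proof}

This reproves the bound $h_{\min}(v)<[2(\log(v)+1)/(v+1)]2^v-1$ of~\cite{MR}.
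Indeed, $4<2(\log(v)+1)$ for $v\geq3$, and for $v=2$ the proof gives the constant
$3<2(\log(2)+1)$.

To find the asymptotic constant we quote two results. Kabatiansky and
Panchenko~\cite{KP} proved that the smallest covering code in $\{0,1\}^n$ has
$(1+o(1))2^n/(n+1)$ words as $n\to\infty$. A count of parameters shows that
$h_{\min}(v)\geq2^v/(v+1)-1$; this is~\cite[Proposition~9]{MAG} with no input
units.

\begin{corollary}
\label{cor:sharp}
As $v\to\infty$, we have $h_{\min}(v)=(1+o(1))2^v/v$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:code} to a smallest covering code of length
$n=v-\lceil2\log_2v\rceil$. This gives
$h_{\min}(v)\leq(1+o(1))2^v/(n+1)+2^v/v^2$, which matches the lower bound because
$n/v\to1$.
\end{proof}

\begin{remark}
The logarithm can also be removed from Theorem~\ref{thm:k}, for every $k$, by
inserting recent bounds on Tur\'an systems. Improving on Pikhurko~\cite{Pikhurko},
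Gao, Kuang, Pikhurko and Wang~\cite[Theorem~1.1]{GKPW} showed that, in our
notation, $D(v,j)\leq\frac{4}{j+1}\binom{v}{j-1}$ for $2\leq j\leq v$. However, no
bound on $U(v,v)$ can give Corollary~\ref{cor:sharp}. A star tuple contains at
most $v-j+1$ sets of size $j$, so $U(v,v)\geq(2^{v+1}-v-3)/(v+1)$, which is
asymptotically twice $h_{\min}(v)$.
\end{remark}

\begin{example}
For $v=14$, the Hamming code of length $7$ gives a universal approximator with
$2160$ hidden variables. For $v=20$, the code of length $15$ gives one with
$96{,}256$. The corresponding entries of~\cite[Table~2]{MR} are $3185$ and
$272{,}160$.
\end{example}

\section{Conclusions and Outlook}
\label{sec:conclusions}

A soft-plus unit with large weights is the sum of a freely adjustable part and a
divergent multiple of one fixed function $s_+$. The theorem of Mont\'ufar and Rauh
follows by absorbing the divergent part into a linear space that is already
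attainable. The asymptotically smallest universal approximators arise by making
the divergent parts add up to a constant.

Exact values of $h_{\min}(v)$ are beyond these arguments. It is also natural to
ask for which $k=k(v)$ the $k$-interaction model can be approximated with
asymptotically no more hidden variables than the count of parameters demands.
Lemma~\ref{lem:extend} allows arbitrary threshold functions, and gates other than
the two used here may help with this question.

\end{document}
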